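\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{exttheorem}{Theorem}
\renewcommand{\theexttheorem}{\Alph{exttheorem}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\title{Short proofs of width estimates for bounded orthonormal systems
and Fourier matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

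\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Malykhin's theorem that the Fourier matrix of any
finite abelian group of large order $N$ lies within row-wise $\ell_1$-distance
$N^{1/2+\eta}$ of a matrix of rank $N^{1-a(\eta)}$. The proof consists of two
elementary lemmas. An expansion in digits replaces the group by a product of
cyclic groups of bounded order, and for such a product the error matrix is a
truncated binomial series. This gives the explicit exponent
$a(\eta)\asymp(\eta/\log(1/\eta))^4$.

We also give a direct proof of the accompanying lower bound
$d_n\gtrsim\min\{1,n^{-1/p}N^{1/2}\}$, $n\le N/2$, for the Kolmogorov widths of
a uniformly bounded orthonormal system in $L_p$, $1\le p<2$.
\end{abstract}

\section{Introduction and main results}

Consider orthonormal functions $f_1,\dots,f_N$ on a probability space
$(\Omega,\mu)$. The Kolmogorov width
\[
 d_n(\{f_1,\dots,f_N\},L_p):=\inf_{\dim V\le n}\ \max_{k}\ \dist_{L_p}(f_k,V)
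\]
measures how close all of them can be to a single $n$-dimensional subspace.
Subspaces are real for real systems and complex for complex ones.

In $L_2$ this width equals $\sqrt{1-n/N}$, so a small error requires almost
full dimension. For $p<2$ the answer depends on the system.
Malykhin~\cite{Malykhin2022}, building on the non-rigidity of Walsh--Hadamard
matrices due to Alman and Williams~\cite{AlmanWilliams}, approximated the first
$N$ Walsh functions with dimension $N^{1-\delta}$ and error $N^{-\delta}$.
Sinai~\cite{Sinai} obtained dimension $o(N)$ and error $o(1)$ for the
trigonometric system. Then Malykhin~\cite{Malykhin2026} proved a general lower
bound, and an upper bound with the optimal error exponent for the characters of
every finite abelian group. Our purpose is to simplify the proofs of these two
theorems, above all the second.

The lower bound is~\cite[Theorem~1.1]{Malykhin2026}.

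\begin{theorem}[Lower bound for bounded systems]\label{thm:lower}
Let $f_1,\dots,f_N$ be a real or complex orthonormal system with
$\|f_k\|_\infty\le K$ for all $k$. If $1\le p<2$ and $1\le n\le N/2$, then
\[
 d_n(\{f_1,\dots,f_N\},L_p)\ge\frac1{12K}\min\bigl\{1,\;n^{-1/p}N^{1/2}\bigr\}.
\]
\end{theorem}

The original statement has an unspecified constant $c(p,K)$ and, for complex
systems, the range $n\le N/4$. Its proof depends on the existence of volumetric
spanners of linear size~\cite{Hazan}. We need only an orthogonal projection and
the inequalities of Markov and H\"older.

\paragraph{Fourier matrices.}
Write $e(z):=\exp(2\pi iz)$ and $\F_N:=(e(xy/N))_{x,y=0}^{N-1}$. The Fourier
matrix of the group $G=\Z_{N_1}\times\dots\times\Z_{N_s}$ is the tensor product
\begin{equation}\label{eq:tensor}
 \F_G:=\F_{N_1}\otimes\dots\otimes\F_{N_s}.
\end{equation}
Its rows list the characters of $G$. Any other identification of $G$ with its
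dual lists the same rows in a different order, which is immaterial below. For a
possibly rectangular matrix $A$ put
\[
 \|A\|_{1,\infty}:=\max_x\sum_y|A(x,y)|.
\]
The main result is a new proof of~\cite[Theorem~1.4]{Malykhin2026}.

\begin{theorem}[Low-rank approximation of Fourier matrices]\label{thm:main}
For each $\eta>0$ one can find $a>0$ and $N_0$, depending only on $\eta$, with
the following property. If $G$ is a finite abelian group and $N:=|G|\ge N_0$,
then some $N\times N$ matrix $B_G$ satisfies
\[
 \rank B_G\le N^{1-a},
 \qquad
 \|\F_G-B_G\|_{1,\infty}\le N^{1/2+\eta}.
\]
For $\eta\le1/2$ one may take $a\asymp(\eta/\log(1/\eta))^4$ and $N_0=2^{1/a}$.
\end{theorem}

The last sentence is not part of the original statement; it comes out of the
proof at no extra cost. Since the $\ell_p$-norm of a row is at most its
$\ell_1$-norm, Theorem~\ref{thm:main} yields
\[
 d_{N^{1-a}}(\widehat G,L_p(G))\le N^{1/2-1/p+\eta},\qquad 1\le p<2,
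\]
and Theorem~\ref{thm:lower} shows that $1/2-1/p$ cannot be lowered. The related
question for the Hamming metric was treated by Dvir and Liu~\cite{DvirLiu2020}.

The only earlier proof of Theorem~\ref{thm:main} known to us is the one
in~\cite[Section~3]{Malykhin2026}. It uses eight lemmas and passes from products
of small groups to cyclic groups of primorial order $D$, then to $\Z_D^m$, to
$\Z_{D^m}$, to all cyclic groups, and finally to all groups. We keep only the
first stage, with a shorter argument, and replace the others by one exact matrix
identity. Prime number estimates, tensor truncations, the phase correction and
the interpolation between grids are no longer needed.

\paragraph{Consequences.}
The applications in~\cite[Section~4]{Malykhin2026} (convex spectra, circulants,
bilinear approximation, weighted Wiener classes) use the two theorems only
through their statements, so they now rest on the proofs below. We do not repeat
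them, nor the separate result of that paper on Sidon sets.

\medskip
Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower} and
Theorem~\ref{thm:main} in Section~\ref{sec:fourier}. The two sections are
independent. All logarithms are natural.

\section{The lower bound}\label{sec:lower}

As in~\cite{Malykhin2024}, we regard a system of $N$ functions as one random
vector. As in~\cite{Malykhin2026}, we discard a small set and estimate a
correlation from both sides. The difference is that our small set is defined by
the projection of the system, which is controlled in $L_2$, so that no pointwise
bound on the approximants is required.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We treat complex scalars; for real ones read $\R$ in place of $\C$.
Let $\dim V\le n$, and let $g_k\in V$ satisfy $\|f_k-g_k\|_p\le\eps$. Put
$f:=(f_1,\dots,f_N)$ and $g:=(g_1,\dots,g_N)$. Expanding the $g_k$ in a basis of
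$V$, we see that almost all values of $g$ lie in one subspace $Y\subset\C^N$
with $\dim Y\le n$. Let $P$ be the matrix of the orthogonal projection onto $Y$,
and let $w_k$ be the Euclidean length of its $k$th row. Then
$\sum_kw_k^2=\dim Y\le n$.

Define $u(x):=Pf(x)$ and write $|\cdot|$ for the Euclidean norm. The coordinates
of $u$ satisfy
\begin{equation}\label{eq:u}
 \|u_k\|_2=w_k,\qquad |u_k(x)|\le w_k|u(x)|,
\end{equation}
the first by orthonormality and the second because $u=Pu$. In particular
$\int|u|^2\,d\mu\le n$. By Markov's inequality the complement of
\[
 \Omega_0:=\{x\colon|u(x)|\le2K\sqrt n\}
\]
has measure at most $1/(4K^2)$.

The vector $f(x)-u(x)$ is orthogonal to $Y$, hence to both $g(x)$ and $u(x)$.
Therefore $\langle f-g,f-u\rangle=|f|^2-|u|^2$ almost everywhere. Since
$\int|f|^2\,d\mu=N$ and $|f|^2\le K^2N$,
\begin{equation}\label{eq:correlation}
 \int_{\Omega_0}\langle f-g,f-u\rangle\,d\mu\ge N-\frac N4-n\ge\frac N4.
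\end{equation}

Let $p'\in(2,\infty]$ be the conjugate exponent. From~\eqref{eq:u} and $K\ge1$
we get
\[
 \|u_k\1_{\Omega_0}\|_{p'}
 \le\|u_k\|_2^{2/p'}\|u_k\1_{\Omega_0}\|_\infty^{1-2/p'}
 \le w_k(2K\sqrt n)^{2/p-1}
 \le2Kw_k\,n^{1/p-1/2}.
\]
Apply H\"older's inequality to each coordinate in~\eqref{eq:correlation} and use
$\sum_kw_k\le\sqrt{nN}$:
\[
 \frac N4\le\eps\sum_{k=1}^N\bigl(K+2Kw_k\,n^{1/p-1/2}\bigr)
 \le\eps KN\bigl(1+2n^{1/p}N^{-1/2}\bigr)
 \le3\eps KN\max\{1,n^{1/p}N^{-1/2}\}.
\]
This is the claimed bound on $\eps$.
\end{proof}

\section{Approximation of Fourier matrices}\label{sec:fourier}

From now on $\|A\|$ stands for $\|A\|_{1,\infty}$. This is the operator norm
from $\ell_\infty$ to $\ell_\infty$, and
\begin{equation}\label{eq:norm}
 \|AB\|\le\|A\|\,\|B\|,\qquad\|A\otimes B\|=\|A\|\,\|B\|,\qquad\|\Id\|=1.
\end{equation}

Here is the plan, together with the origin of its parts. Suppose first that $H$
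is a product of many small groups. Then $|H|^{-1/2}\F_H=i^A$ for a matrix $A$ of
norm $O(\log|H|)$ whose eigenvalues are integers, nearly all in a short
interval. Interpolating $t\mapsto i^t$ on that interval gives a matrix of small
norm that agrees with $i^A$ on nearly all eigenvectors. The combination of
concentration and interpolation comes from~\cite{AlmanWilliams}, and the use of
the four eigenvalues of a Fourier matrix from~\cite{Sinai}. The two were put
together in~\cite[Lemma~3.4]{Malykhin2026}, of which our
Lemma~\ref{lem:products} is a variant. Working with the single matrix $A$ lets
\eqref{eq:norm} take the place of the coefficient calculations made there.

The main new step is the passage to an arbitrary group. An exponential splits
into a product over the base-$b$ digits of its argument, and each factor is a
combination of characters of $\Z_b$ with coefficients of $\ell_1$-norm
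$O(\log b)$. Estimates of this kind are familiar in the number theory of digits;
see, e.g.,~\cite{Bourgain,Maynard}. Digits also appear
in~\cite[Lemma~3.7]{Malykhin2026}, where $\F_{b^m}$ is compared with
$\F_b^{\otimes m}$ through an \emph{entrywise} product. This multiplies the rank
by $(C\log b)^m$, and the primorial construction serves to compensate for that
loss. We use an \emph{ordinary} matrix product instead. The factor $(C\log b)^m$
then falls on the error, where it is harmless for large $b$.

\subsection{Products of small cyclic groups}

We recall Hoeffding's inequality~\cite[Theorem~2]{Hoeffding}.

\begin{exttheorem}\label{thm:hoeffding}
If $X$ is a sum of $s$ independent random variables with values in $[0,L]$, then
$\PP\{|X-\E X|>\lambda\}\le2\exp(-2\lambda^2/(sL^2))$ for all $\lambda>0$.
\end{exttheorem}

\begin{lemma}[Truncated binomial series]\label{lem:products}
Let $b\ge3$ and $0<\theta\le1$. Let $H=\Z_{q_1}\times\dots\times\Z_{q_s}$, where
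$2\le q_j\le b^2$, and put $M:=|H|$. Then there is a matrix $E$ with
\[
 \rank(\F_H-E)\le2M^{1-\theta^2/9},
 \qquad
 \|E\|\le M^{1/2+2\theta\log(30b/\theta)}.
\]
\end{lemma}

\begin{proof}
Put $d:=2\log M$; since $M\ge2^s$, we have $s\le d$.

The matrix $q_j^{-1/2}\F_{q_j}$ is unitary and its square is the permutation
$x\mapsto-x$. Hence it has an orthonormal eigenbasis with eigenvalues of the
form $i^t$, $t\in\{0,1,2,3\}$. Let $A_j$ be the matrix with the same
eigenvectors and with $t$ in place of $i^t$. Its spectral norm is at most $3$,
so its rows have Euclidean length at most $3$, and
$\|A_j\|\le3\sqrt{q_j}\le3b$. By~\eqref{eq:norm}, the matrix
\[
 A:=\sum_{j=1}^s\Id\otimes\dots\otimes A_j\otimes\dots\otimes\Id
 \qquad\text{($A_j$ in the $j$th place)}
\]
satisfies $\|A\|\le3bd$.

The tensor products $v=v_1\otimes\dots\otimes v_s$ of the chosen eigenvectors
form a basis of $\C^M$. If $A_jv_j=t_jv_j$ and $t(v):=t_1+\dots+t_s$, then
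\begin{equation}\label{eq:eigen}
 Av=t(v)\,v,\qquad\F_Hv=M^{1/2}\,i^{t(v)}v.
\end{equation}
For a uniformly random basis vector the $t_j$ are independent and lie in
$[0,3]$. Let $\tau:=\E\,t(v)\in[0,3d]$, and call $v$ \emph{typical} if
$|t(v)-\tau|\le\theta d/2$. By Theorem~\ref{thm:hoeffding}, all but at most
$2M\exp(-\theta^2d/18)=2M^{1-\theta^2/9}$ basis vectors are typical.

Put $r:=\lceil\tau-\theta d/2\rceil$ and define
\[
 Q(z):=i^r\sum_{0\le k\le\theta d}(i-1)^k\binom{z-r}{k},
 \qquad
 E:=M^{1/2}Q(A).
\]
If $v$ is typical, then $t(v)-r$ is an integer in $[0,\theta d]$, and the
binomial theorem gives $Q(t(v))=i^r\,i^{t(v)-r}=i^{t(v)}$. By~\eqref{eq:eigen},
$\F_H-E$ vanishes on all typical vectors. This proves the rank bound.

The matrix $\binom{A-r\,\Id}{k}$ is $1/k!$ times the product of the $k$ matrices
$A-(r+l)\Id$, $0\le l\le k-1$. For $k\le\theta d$ we have
$|r+l|\le\tau+\theta d/2\le4d$, so each of them has norm at most $7bd$. As
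$7|i-1|<10$, it follows from~\eqref{eq:norm} that
\[
 \|Q(A)\|\le\sum_{0\le k\le\theta d}\frac{(10bd)^k}{k!}
 \le\Bigl(\frac{10b}\theta\Bigr)^{\theta d}\sum_{k\ge0}\frac{(\theta d)^k}{k!}
 \le\Bigl(\frac{30b}\theta\Bigr)^{\theta d}
 =M^{2\theta\log(30b/\theta)}.\qedhere
\]
\end{proof}

\subsection{Expansion in digits}

We need the classical bound for the Lebesgue constant of trigonometric
interpolation. For every integer $q\ge2$ and every $\xi\in\R$ there are
coefficients $c_0,\dots,c_{q-1}$ such that
\begin{equation}\label{eq:lebesgue}
 e(\xi y)=\sum_{h=0}^{q-1}c_h\,e(hy/q)\quad(y=0,\dots,q-1),
 \qquad
 \sum_{h=0}^{q-1}|c_h|\le3+\log q.
\end{equation}
Indeed, Fourier inversion on $\Z_q$ gives
$c_h=q^{-1}\sum_{y=0}^{q-1}e((\xi-h/q)y)$. Summing the geometric progression, we
get $|c_h|\le\min\{1,1/(2\rho_h)\}$, where $\rho_h:=q\dist(\xi-h/q,\Z)\le q/2$.
The points $\xi-h/q$ are equally spaced modulo $1$, so for each integer $l\ge0$
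at most two indices $h$ have $l\le\rho_h<l+1$. Thus
$\sum_h|c_h|\le2+\sum_{1\le l\le q/2}1/l\le3+\log q$.

\begin{lemma}[Change of group]\label{lem:digits}
Let $b\ge3$ be an integer and $\gamma:=\log(5\log b)/\log b$. For every finite
abelian group $G$ of order $N\ge2$ there are a product $H$ of cyclic groups with
orders in $[2,b^2]$ and rectangular matrices $W$, $S$ such that
\[
 \F_G=W\F_HS,
 \qquad|H|\le N^{1+1/b},
 \qquad\|W\|\le N^\gamma,
 \qquad\|S\|=1.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:tensor} and~\eqref{eq:norm}, all four relations are preserved when
we take direct products of the groups and tensor products of the matrices. So we
may assume that $G=\Z_N$. If $N\le b^2$, take $H=G$ and $W=S=\Id$.

Otherwise choose $m\ge1$ with $b^{m+1}<N\le b^{m+2}$ and set
\[
 q_0=\dots=q_{m-1}:=b,
 \qquad q_m:=\lceil N/b^m\rceil\in(b,b^2],
 \qquad H:=\Z_{q_0}\times\dots\times\Z_{q_m}.
\]
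Then $|H|\le N+b^m\le N(1+1/b)\le N^{1+1/b}$, the last step because $\log N\ge1$.

Each $y\in\{0,\dots,N-1\}$ has a unique expansion $y=\sum_{j=0}^my_jb^j$ with
integers $0\le y_j<q_j$. Write $\bar y:=(y_0,\dots,y_m)\in H$. Fix a row index
$x$ and apply~\eqref{eq:lebesgue} with $q=q_j$ and $\xi=xb^j/N$; denote the
coefficients by $c^{(j)}_h(x)$. Then
\[
 e\Bigl(\frac{xy}N\Bigr)=\prod_{j=0}^me\Bigl(\frac{xb^j}N\,y_j\Bigr)
 =\sum_{h\in H}W(x,h)\,\F_H(h,\bar y),
 \qquad
 W(x,h):=\prod_{j=0}^mc^{(j)}_{h_j}(x).
\]
This says that $\F_N=W\F_HS$, where $S$ has ones in the positions $(\bar y,y)$
and zeros elsewhere. The map $y\mapsto\bar y$ is injective, so $\|S\|=1$.
Finally,
\[
 \|W\|\le(3+2\log b)^{m+1}\le(5\log b)^{m+1}=(b^{m+1})^\gamma\le N^\gamma.
 \qedhere
\]
\end{proof}

\subsection{Arbitrary finite abelian groups}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $b\ge3$ be an integer and $\theta:=(\log b)^{-2}$. Take $H,W,S$ from
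Lemma~\ref{lem:digits}, then $E$ from Lemma~\ref{lem:products}, and put
\[
 B_G:=W(\F_H-E)S,\qquad\text{so that}\qquad\F_G-B_G=WES.
\]
Since $|H|\le N^{1+1/b}$, the two lemmas give
\[
 \rank B_G\le2N^{1+1/b-\theta^2/9},
 \qquad
 \|\F_G-B_G\|\le\|W\|\,\|E\|\le N^{\kappa(b)},
\]
where
\[
 \kappa(b):=\gamma+\Bigl(1+\frac1b\Bigr)
 \Bigl(\frac12+2\theta\log\frac{30b}\theta\Bigr)
 =\frac12+O\Bigl(\frac{\log\log b}{\log b}\Bigr),\qquad b\to\infty.
\]
Fix $b=b(\eta)$ so large that $\kappa(b)\le1/2+\eta$ and
$1/b\le\theta^2/18=(\log b)^{-4}/18$. With $a:=\theta^2/36$ we obtain
$\rank B_G\le2N^{1-2a}$, which is at most $N^{1-a}$ for $N\ge2^{1/a}$.

For $\eta\le1/2$ both conditions on $b$ can be met with
$\log b\asymp\eta^{-1}\log(1/\eta)$. Then
$a=(\log b)^{-4}/36\asymp(\eta/\log(1/\eta))^4$.
\end{proof}

\section*{AI assistance and contribution statement}

The proofs and the text of this note were produced by an AI system. Apart from
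the explicit constants and the range of $n$ in the complex case,
Theorems~\ref{thm:lower} and~\ref{thm:main} are due to
Malykhin~\cite{Malykhin2026}.

\end{document}
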